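\documentclass[11pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Sym}{\mathrm{Sym}(D)}
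\newcommand{\ks}{\mathbf{s}}
\newcommand{\cgeq}{\succcurlyeq}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sG}{\mathsf{G}}

\begin{document}

\title[Parisi measures of Potts spin glasses: a short proof]{A short proof of the uniqueness of the Parisi measure in Potts spin glasses with correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.-B.~Chen showed that the limit free energy of the Potts spin glass with self-overlap correction is the minimum of a strictly convex functional of one probability measure on $[0,1]$. We derive this theorem directly from the Parisi formula over matrix-valued paths.

For the reduction to one dimension, we vary the covariance function in the Hopf--Lax form of that formula. Only a finite-dimensional Legendre transform changes, and an elementary inequality identifies the minimizer of a slightly perturbed model. For strict convexity, we remove the anisotropy of the Parisi PDE and make the Auffinger--Chen argument quantitative, so that only explicit Cole--Hopf solutions have to be differentiated.
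\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of~\cite{chen}. The model is defined in Section~\ref{s.setting}. Section~\ref{s.parisi} recalls the matrix-valued Parisi formula, which is our only input from spin glass theory, and states its reduction to real-valued paths, Theorem~\ref{t.1}. Section~\ref{s.pde} states the main result, Theorem~\ref{t.main}, on the PDE form of the reduced formula and the uniqueness of the Parisi measure. In Section~\ref{s.related}, we compare the argument with earlier ones.

\subsection{Setting}\label{s.setting}
Let $D\geq2$, and let $P_1$ be the uniform measure on the standard basis $\{e_1,\dots,e_D\}$ of $\R^D$. Let $P_N$ be the law of a $D\times N$ matrix $\sigma$ whose columns are independent samples from $P_1$, and let $\Sigma_N$ be its support.

We write $a\cdot b$ for the entrywise inner product and $|a|$ for the associated norm. The symmetric, positive semi-definite and positive definite $D\times D$ matrices form the sets $\S^D$, $\S^D_+$ and $\S^D_{++}$, and $a\cgeq b$ means $a-b\in\S^D_+$. We set
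\begin{align*}
\be=(1,\dots,1)^\intercal\in\R^D,\qquad \one=\be\be^\intercal,\qquad Q=\Id-\tfrac1D\one,
\end{align*}
so that $Q$ is the orthogonal projection onto $\be^\perp$. A permutation $\ks\in\Sym$ acts on matrices by $a^\ks=(a_{\ks(k),\ks(k')})_{k,k'}$. The matrices fixed by every $\ks$ are called \textit{invariant}. They are exactly the linear combinations of $\Id$ and $\one$.

As in~\cite{chen}, the function $\xi:\R^{D\times D}\to\R$ is subject to four conditions:
\begin{enumerate}[label={\rm (H\arabic*)}]
\item\label{H1} $\xi$ has a locally Lipschitz gradient;
\item\label{H2} $\xi(0)=0$, $\xi$ is nonnegative on $\S^D_+$, and $\xi(a^\intercal)=\xi(a)$ for all $a$;
\item\label{H3} $\xi(a)\geq\xi(b)$ and $\nabla\xi(a)\cgeq\nabla\xi(b)$ whenever $a\cgeq b\cgeq0$;
\item\label{H4} $\xi(a^\ks)=\xi(a)$ for all $a$ and all $\ks\in\Sym$.
\end{enumerate}
By \ref{H2} and \ref{H3}, $\nabla\xi$ maps $\S^D_+$ into itself. We also suppose that, for every $N$, some centered Gaussian process $H_N$ on $\Sigma_N$ satisfies $\E H_N(\sigma)H_N(\sigma')=N\xi(\sigma\sigma'^\intercal/N)$. The free energy with self-overlap correction is
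\begin{align*}
F_N(\xi)=\frac1N\E\log\int\exp\left(H_N(\sigma)-\frac N2\xi\Big(\frac{\sigma\sigma^\intercal}{N}\Big)\right)\d P_N(\sigma).
\end{align*}

\subsection{Parisi-type formulas and the reduction to real-valued paths}\label{s.parisi}
Let $\eta$ be a standard Gaussian vector in $\R^D$. For $c\in\S^D_+$, $m\in(0,1]$ and a Lipschitz function $h:\R^D\to\R$, put
\begin{align*}
\sG_{m,c}h(x)=\frac1m\log\E e^{mh(x+\sqrt c\,\eta)},\qquad
\phi_c(x)=\log\int e^{x\cdot\tau-\frac12c\cdot\tau\tau^\intercal}\d P_1(\tau),
\end{align*}
and $\sG_{0,c}h(x)=\E h(x+\sqrt c\,\eta)$. For $c,c'\in\S^D_+$, these definitions give
\begin{align}\label{e.semigroup}
\sG_{m,c}\sG_{m,c'}=\sG_{m,c+c'},\qquad \sG_{1,c'}\phi_{c+c'}=\phi_c.
\end{align}
Let $\Pi$ be the set of left-continuous paths $[0,1]\to\S^D_+$ that are increasing for $\cgeq$. (The word ``increasing'' is used in the weak sense.) If $q\in\Pi$ equals $q_l$ on $(m_{l-1},m_l]$, where $0=m_0<\dots<m_K=1$, define
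\begin{align}\label{e.sX}
\sX(q)=\big(\sG_{0,q_1}\sG_{m_1,q_2-q_1}\cdots\sG_{m_{K-1},q_K-q_{K-1}}\phi_{q_K}\big)(0).
\end{align}
This is the usual recursive expression \cite[Theorem~2.9]{pan} of the quantity written $-\psi(q/2)$ in \cite{chen,CM}. The functional $\sX$ extends to $\Pi$ by continuity, and \cite[Proposition~5.1]{CM} gives
\begin{align}\label{e.lip_X}
|\sX(q)-\sX(q')|\leq\frac12\int_0^1|q-q'|.
\end{align}
Finally, set
\begin{gather*}
\theta_\xi(a)=a\cdot\nabla\xi(a)-\xi(a),\qquad \xi^*(a)=\sup_{b\in\S^D_+}\{a\cdot b-\xi(b)\},\\
\sP_\xi(\pi)=\sX(\nabla\xi\circ\pi)+\frac12\int_0^1\theta_\xi(\pi),\qquad\pi\in\Pi.
\end{gather*}
Call $\xi$ \textit{admissible} if it satisfies \ref{H1}--\ref{H3}, is convex on $\S^D_+$, and the processes $H_N$ exist. The next statement is the Parisi formula, in its classical form and in its Hopf--Lax form. It is the case $(t,q)=(\frac12,0)$ of \cite[Proposition~8.1 and Corollary~8.2]{CM}, and it involves no symmetry.

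\begin{proposition}[\cite{CM}]\label{p.parisi}
For admissible $\xi$, the limit $f(\xi)=\lim_{N\to\infty}F_N(\xi)$ exists, and
\begin{align}\label{e.parisi}
f(\xi)=\inf_{\pi\in\Pi}\sP_\xi(\pi)=\inf_{q\in\Pi}\left\{\sX(q)+\frac12\int_0^1\xi^*(q)\right\}.
\end{align}
\end{proposition}

\begin{remark}
In \cite{CM}, $\xi$ is an absolutely convergent power series. In~\cite{chen}, the results of \cite[Section~8]{CM} are invoked under \ref{H1}--\ref{H3}, and we take Proposition~\ref{p.parisi} as given in that same generality. Our argument works in either class: the perturbations of $\xi$ below are absolutely convergent power series, and no other step needs more regularity than~\ref{H1}.
\end{remark}

The invariant matrices whose entries sum to $1$ are
\begin{align}\label{e.Psi}
\Psi(s)=\frac sD\Id+\frac{1-s}{D^2}\one=\frac sDQ+\frac1{D^2}\one,\qquad s\in\R.
\end{align}
We have $\Psi(s)\cgeq0$ if and only if $s\geq0$, and $\tr\Psi(s)\leq1$ if and only if $s\leq1$. Let $\cZ$ be the set of left-continuous increasing maps $[0,1]\to[0,1]$.

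\begin{theorem}[{\cite[Theorem~1.1]{chen}}]\label{t.1}
In the setting of Section~\ref{s.setting}, let $\xi$ be convex on $\S^D_+$. Then $\lim_{N\to\infty}F_N(\xi)=\inf_{\zeta\in\cZ}\sP_\xi(\Psi\circ\zeta)$.
\end{theorem}

\subsection{The Parisi PDE and uniqueness of the Parisi measure}\label{s.pde}
Let $\cM$ be the set of cumulative distribution functions of probability measures on $[0,1]$, with the $L^1$ distance. It is convex and compact, and the subset $\cM_\d$ of step functions is dense. Write $\mu(s)=\nabla\xi(\Psi(s))$ for $s\in[0,1]$. The Parisi PDE associated with $\alpha\in\cM$ is
\begin{align*}
\partial_s\Phi_\alpha+\frac12\dot\mu(s)\cdot\big(\nabla^2\Phi_\alpha+\alpha(s)\nabla\Phi_\alpha(\nabla\Phi_\alpha)^\intercal\big)=0,\qquad\Phi_\alpha(1,\cdot)=\phi_{\mu(1)}.
\end{align*}
Its solution has the same meaning as in~\cite{chen}. For $\alpha\in\cM_\d$, it is given by the Cole--Hopf recursion
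\begin{align}\label{e.CH}
\Phi_\alpha(s,\cdot)=\sG_{m,\mu(s')-\mu(s)}\Phi_\alpha(s',\cdot)\qquad\text{if $\alpha=m$ on $[s,s')$.}
\end{align}
For other $\alpha$, it is defined by continuity in $\alpha$, which we justify in Section~\ref{s.pf}. Set
\begin{align}\label{e.sF}
\sF(\alpha)=\E\Phi_\alpha\big(0,\sqrt{\mu(0)}\,\eta\big)+\frac12\theta_\xi(\Psi(1))-\frac12\int_0^1\alpha(s)\Psi(s)\cdot\dot\mu(s)\,\d s.
\end{align}

\begin{theorem}[{\cite[Theorem~1.2]{chen}}]\label{t.main}
In the setting of Section~\ref{s.setting}, let $\xi$ be convex on $\S^D_+$, and assume one of the two conditions below:
\begin{enumerate}
\item\label{i.1} $\mu$ is differentiable on $[0,1]$, and $\dot\mu\in\S^D_{++}$ almost everywhere;
\item\label{i.2} $\xi(a)=\beta^2|a|^2$ for some $\beta>0$.
\end{enumerate}
Then
\begin{align}\label{e.main}
\lim_{N\to\infty}F_N(\xi)=\inf_{\alpha\in\cM}\sF(\alpha).
\end{align}
The functional $\sF$ is strictly convex on $\cM$, and it has exactly one minimizer.
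\end{theorem}

The measure $\d\alpha$ associated with the minimizer is the \textit{Parisi measure}.

\begin{remark}
In~\cite{chen}, $\cM$ is described as above, but its displayed definition also requires $\alpha(0)=0$. That condition defines a dense convex subset, on which \eqref{e.main} and strict convexity therefore hold as well. For the minimum to be attained, an atom at $0$ has to be allowed. Indeed, in case~\eqref{i.2} with $D=2$, $\sF$ is up to a constant the Parisi functional of the Sherrington--Kirkpatrick model without external field, whose Parisi measure is $\delta_0$ for small $\beta$.
\end{remark}

\subsection{Related works}\label{s.related}
Panchenko~\cite{pan.potts} obtained the free energy of the Potts spin glass in terms of matrix-valued paths. Bates and Sohn~\cite{BS} reduced the formula to real-valued paths for the balanced model. They pass to a symmetric generic model, prove that its Parisi formula is differentiable, and then combine the Ghirlanda--Guerra identities and synchronization with the symmetry. For the corrected model, Chen~\cite{chen} adds a cascade field, and relies on the Gateaux differentiability of the enriched free energy and the convergence of conditional overlaps from~\cite{CM}. Issa~\cite{issa} treats general permutation-invariant models through a Hamilton--Jacobi equation on invariant paths. Chen and Issa~\cite{CI} deduce the uniqueness of the optimizer for the enriched model from the same Gateaux differentiability, by applying the envelope theorem to a Hopf--Lax formula.

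We borrow from~\cite{BS} the use of a symmetric generic perturbation, and the principle that a monotone path with a symmetric law is invariant. Reading the moments of a minimizer from variations of the temperatures goes back to Talagrand~\cite{tal} and Panchenko~\cite{pan.diff}, and Lemma~\ref{l.upper} is an envelope argument in the spirit of~\cite{CI}. The simplification comes from varying $\xi$ in the second formula in~\eqref{e.parisi}. The term $\sX(q)$ does not depend on $\xi$, so it never has to be differentiated. Beyond the Parisi formula itself, we need no enriched model, no differential calculus on paths, and no Ghirlanda--Guerra identities or synchronization.

For Ising spins, strict convexity was proved by Auffinger and Chen~\cite{AC} through a stochastic control representation, and Jagannath and Tobasco~\cite{JT} simplified the proof. The version needed in~\cite{chen} is imported from~\cite{chenPDE}, which develops the regularity theory of the vector-spin PDE for general $\alpha$ and treats the degenerate case~\eqref{i.2} separately. The time change, the control representation and the It\^o identities that we use are those of~\cite{AC,JT}. We add two things. Lemma~\ref{l.iso} turns both cases into one equation with the ordinary Laplacian. Proposition~\ref{p.convex} bounds the convexity gap from below uniformly over step functions. This bound survives approximation, so no regularity is needed for general $\alpha$.

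\section{Perturbed free energy}\label{s.pert}

From now on, $\xi$ is as in Section~\ref{s.setting} and is convex on $\S^D_+$. Let $\cC$ be the finite set of matrices in $\S^D_+$ with entries in $\{0,1\}$. It is stable under $\Sym$ and contains $\Id$ and $\one$. It spans $\S^D$, since it contains $e_ke_k^\intercal$ and $(e_k+e_l)(e_k+e_l)^\intercal$ for $k\neq l$. The entries of $\sigma\sigma'^\intercal/N$ are nonnegative and sum to $1$, so
\begin{align}\label{e.range}
0\leq c\cdot\frac{\sigma\sigma'^\intercal}{N}\leq\one\cdot\frac{\sigma\sigma'^\intercal}{N}=1,\qquad\forall c\in\cC,\ \forall\sigma,\sigma'\in\Sigma_N.
\end{align}
Fix $\eps>0$ and define
\begin{align*}
\xi_\eps(a)=\xi(a)+\eps\sum_{c\in\cC}\left(e^{c\cdot a}-1\right).
\end{align*}
We abbreviate $\sP_\eps=\sP_{\xi_\eps}$ and $\theta_\eps=\theta_{\xi_\eps}$. For $c\in\cC$ and an integer $n\geq1$, the function $a\mapsto(c\cdot a)^n$ is admissible. Indeed, \ref{H1}--\ref{H3} and convexity on $\S^D_+$ are immediate, and powers of the kernel $c\cdot\sigma\sigma'^\intercal=(\sqrt c\,\sigma)\cdot(\sqrt c\,\sigma')$ are positive semi-definite. Expanding the exponentials shows that $\xi_\eps$ is admissible. It also satisfies~\ref{H4}.

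Let $\sigma,\sigma'$ be independent samples from the Gibbs measure $\langle\cdot\rangle$ associated with $F_N(\xi_\eps)$. Fix a subsequence along which $\sigma\sigma'^\intercal/N$ converges in law under $\E\langle\cdot\rangle$, and let $R$ be a random matrix with the limit law.

In the next two lemmas, we fix $c\in\cC$ and $n\geq1$, and we write
\begin{align*}
g(a)=(c\cdot a)^n,\qquad\lambda_0=\eps/n!.
\end{align*}
Since $\lambda_0g$ is a term in the expansion of $\xi_\eps-\xi$, the function $\xi_\eps+\lambda g$ is admissible for $|\lambda|\leq\lambda_0$. We bound its free energy from both sides.

\begin{lemma}\label{l.lower}
For $|\lambda|\leq\lambda_0$,
\begin{align*}
f(\xi_\eps+\lambda g)\geq f(\xi_\eps)-\frac\lambda2\E g(R)-\frac{\lambda^2}{2\lambda_0}.
\end{align*}
\end{lemma}

\begin{proof}
Let $h(t)=F_N(\xi_\eps-\lambda_0g+t^2g)$. We realize the corresponding Hamiltonian as $H_N'+tH_N''$, where $H_N'$ and $H_N''$ are independent and are associated with $\xi_\eps-\lambda_0g$ and $g$. Adding $t^2/2$ to $h(t)$ turns the $t$-dependent part of the exponent into
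\begin{align*}
tH_N''(\sigma)+\frac{Nt^2}2\Big(1-g\Big(\frac{\sigma\sigma^\intercal}N\Big)\Big),
\end{align*}
which is convex in $t$ by~\eqref{e.range}. Hence $h(t)+t^2/2$ is convex, by H\"older's inequality. Put $t_0=\sqrt{\lambda_0}$ and $g_N=\E\langle g(\sigma\sigma'^\intercal/N)\rangle\geq0$. Gaussian integration by parts gives $h'(t_0)=-t_0g_N$, because the correction cancels the self-overlap term. Therefore
\begin{align*}
h(t)\geq h(t_0)-t_0(t-t_0)g_N-\tfrac12(t-t_0)^2.
\end{align*}
Take $t=\sqrt{\lambda_0+\lambda}$, for which $t_0(t-t_0)\leq\lambda/2$ and $|t-t_0|\leq|\lambda|/t_0$, and let $N\to\infty$ along the subsequence.
\end{proof}

\begin{lemma}\label{l.upper}
There is $C=C(\eps,n)$ such that, for $|\lambda|\leq\lambda_0$ and every $\pi\in\Pi$,
\begin{align*}
f(\xi_\eps+\lambda g)\leq\sP_\eps(\pi)-\frac\lambda2\int_0^1g(\pi)+C\lambda^2.
\end{align*}
\end{lemma}

\begin{proof}
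Let $a,b\in\S^D_+$, and put $x=c\cdot a\geq0$ and $y=c\cdot b\geq0$. By Taylor's formula and Jensen's inequality,
\begin{align*}
e^y-e^x-e^x(y-x)=(y-x)^2\int_0^1(1-r)e^{x+r(y-x)}\d r\geq\frac12(y-x)^2e^{(2x+y)/3}.
\end{align*}
On the other hand, $|y^n-x^n|\leq n(x+y)^{n-1}|y-x|$. The terms of $\xi_\eps$ other than $\eps e^{c\cdot a}$ are convex on $\S^D_+$, so there is $\kappa=\kappa(\eps,n)>0$ such that
\begin{align*}
\xi_\eps(b)\geq\xi_\eps(a)+\nabla\xi_\eps(a)\cdot(b-a)+\kappa\big(g(b)-g(a)\big)^2.
\end{align*}
With $z=g(b)-g(a)$, this reads
\begin{align*}
b\cdot\nabla\xi_\eps(a)-(\xi_\eps+\lambda g)(b)\leq\theta_\eps(a)-\lambda g(a)-\lambda z-\kappa z^2.
\end{align*}
Taking the supremum over $b$, we obtain
\begin{align*}
(\xi_\eps+\lambda g)^*\big(\nabla\xi_\eps(a)\big)\leq\theta_\eps(a)-\lambda g(a)+\frac{\lambda^2}{4\kappa}.
\end{align*}
It remains to insert $q=\nabla\xi_\eps\circ\pi$ into the second formula in~\eqref{e.parisi} for $\xi_\eps+\lambda g$.
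\end{proof}

\section{Two uses of the symmetry}\label{s.sym}

The first use is to locate a minimizer for the perturbed model.

\begin{proposition}\label{p.sym}
For every $\eps>0$, there is $\zeta\in\cZ$ such that $f(\xi_\eps)=\sP_\eps(\Psi\circ\zeta)$.
\end{proposition}

\begin{proof}
By~\eqref{e.parisi}, there are $\pi_j\in\Pi$ with $\sP_\eps(\pi_j)\to f(\xi_\eps)$. For $c\in\cC$, $n\geq1$ and $|\lambda|\leq\eps/n!$, Lemmas~\ref{l.lower} and~\ref{l.upper} give
\begin{align*}
\frac\lambda2\left(\int_0^1(c\cdot\pi_j)^n-\E(c\cdot R)^n\right)\leq\sP_\eps(\pi_j)-f(\xi_\eps)+C'(\eps,n)\lambda^2.
\end{align*}
Let $j\to\infty$, and then $\lambda\to0$ from each side. We find $\int_0^1(c\cdot\pi_j)^n\to\E(c\cdot R)^n$ for all $n$. As $c\cdot R$ is bounded, the law of $c\cdot\pi_j$ under the Lebesgue measure converges to that of $c\cdot R$. The increasing function $c\cdot\pi_j$ is the quantile function of its own law, so it converges almost everywhere to the quantile function of $c\cdot R$. Since $\cC$ spans $\S^D$, the paths $\pi_j$ converge almost everywhere to an increasing $\S^D_+$-valued path $\pi$, and
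\begin{align}\label{e.quantile}
\text{$c\cdot\pi$ is the quantile function of $c\cdot R$, for every $c\in\cC$.}
\end{align}

Permuting the rows of $\sigma$ preserves $P_N$. By~\ref{H4} for $\xi_\eps$, it also preserves the correction and the law of the Hamiltonian. Thus $R^\ks$ has the law of $R$ for every $\ks\in\Sym$, and $c^\ks\cdot R$ has the law of $c\cdot R$. By~\eqref{e.quantile}, we get $c^\ks\cdot\pi=c\cdot\pi$ for all $c\in\cC$, so $\pi$ takes invariant values. From \eqref{e.range} and~\eqref{e.quantile}, we also have $\one\cdot\pi=1$ and $\tr\pi\leq1$. By~\eqref{e.Psi} and the sentence after it, $\pi$ agrees almost everywhere with $\Psi\circ\zeta$ for some $\zeta\in\cZ$.

It remains to see that $\Psi\circ\zeta$ is a minimizer. Put $q_j=\nabla\xi_\eps\circ\pi_j$ and $q=\nabla\xi_\eps\circ\Psi\circ\zeta$. By~\eqref{e.lip_X},
\begin{align*}
\sP_\eps(\pi_j)\geq\sX(q)+\frac12\int_0^1\big(\theta_\eps(\pi_j)-|q_j-q|\big).
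\end{align*}
Convexity gives $\theta_\eps(a)\geq b\cdot\nabla\xi_\eps(a)-\xi_\eps(b)$ for $a,b\in\S^D_+$. Optimizing over $|b|\leq1$ shows that $\theta_\eps(\pi_j)-|q_j|$ is bounded below uniformly in $j$, and then so is the integrand. Fatou's lemma yields $f(\xi_\eps)\geq\sP_\eps(\Psi\circ\zeta)$. The opposite inequality is part of~\eqref{e.parisi}.
\end{proof}

The second use is to make the Parisi PDE isotropic. Write $\phi(x)=\phi_0(x)=\log(\frac1D\sum_ke^{x_k})$. For $T>0$ and a right-continuous step function $\gamma:[0,T]\to[0,1]$, define $V_\gamma$ on $[0,T]\times\R^D$ by
\begin{align}\label{e.V}
V_\gamma(T,\cdot)=\phi,\qquad V_\gamma(t,\cdot)=\sG_{m,(t'-t)\Id}V_\gamma(t',\cdot)\quad\text{if $\gamma=m$ on $[t,t')$.}
\end{align}
By~\ref{H4}, $\nabla\xi$ maps invariant matrices to invariant matrices. Hence
\begin{align*}
\mu(s)=\rho(s)\Id+\nu(s)\one
\end{align*}
for two Lipschitz functions $\rho$ and $\nu$. Here $\rho(s)\geq0$ is the eigenvalue of $\mu(s)$ on $\be^\perp$. In case~\eqref{i.1} of Theorem~\ref{t.main}, we have $\dot\rho>0$ almost everywhere, and in case~\eqref{i.2}, we have $\rho(s)=2\beta^2s/D$. In both cases,
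\begin{align}\label{e.rho}
\text{$\rho$ is strictly increasing,}
\end{align}
and this is all that we use about them. Under~\eqref{e.rho}, take $T=\rho(1)$. For $\alpha\in\cM$, define $\hat\alpha:[0,T]\to[0,1]$ by $\hat\alpha=0$ on $[0,\rho(0))$ and $\hat\alpha(\rho(s))=\alpha(s)$. The map $\alpha\mapsto\hat\alpha$ is affine, injective, and Lipschitz for the $L^1$ distances.

\begin{lemma}\label{l.iso}
Assume~\eqref{e.rho}, and put $\ell_\alpha(s)=\frac12\int_s^1\alpha\dot\nu-\frac12(\rho(1)+\nu(1))$. For $\alpha\in\cM_\d$,
\begin{align*}
\Phi_\alpha(s,x)=V_{\hat\alpha}(\rho(s),x)+\ell_\alpha(s),\qquad
\E\Phi_\alpha\big(0,\sqrt{\mu(0)}\,\eta\big)=V_{\hat\alpha}(0,0)+\ell_\alpha(0).
\end{align*}
\end{lemma}

\begin{proof}
The property $h(x+r\be)=h(x)+r$, for all $x\in\R^D$ and $r\in\R$, holds for $\phi$ and is preserved by every $\sG_{m,c}$. For such $h$ and $r\geq0$, we have $\sG_{m,r\one}h=h+mr/2$. By~\eqref{e.semigroup}, it follows that
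\begin{align*}
\sG_{m,c+r\one}h=\sG_{m,c}h+\frac{mr}2\qquad\text{whenever }c,\ c+r\one\in\S^D_+.
\end{align*}
This includes $r<0$, by exchanging the roles of the two matrices. Starting from $\phi_{\mu(1)}=\phi+\ell_\alpha(1)$ and applying this identity at each step of~\eqref{e.CH}, we get the first formula. One more application, to $\sG_{0,\mu(0)}$, gives the second.
\end{proof}

\section{A convexity estimate}\label{s.convex}

Fix $T>0$ and a step function $\gamma$ as in~\eqref{e.V}, and write $V=V_\gamma$. Differentiating~\eqref{e.V} under the expectation shows that the spatial derivatives of $V$ of every positive order are bounded and continuous. It also shows that $\nabla V$ is a weighted average of values of $\nabla\phi$, hence a probability vector. In particular, $|\nabla V|\leq1$ and $Q\nabla^2V=\nabla^2V$. Between the jumps of $\gamma$, the function $V$ is smooth and solves
\begin{align}\label{e.V_pde}
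\partial_tV+\tfrac12\big(\Delta V+\gamma|\nabla V|^2\big)=0.
\end{align}

Let $B$ be a standard Brownian motion in $\R^D$. A \textit{control} is a progressively measurable $\R^D$-valued process $u$ with $|u|\leq1$. The next lemma is the representation of~\cite{AC}, with the verification argument of~\cite{JT}.

\begin{lemma}\label{l.control}
For every $(t,x)\in[0,T]\times\R^D$,
\begin{align}\label{e.control}
V_\gamma(t,x)=\max_u\E\left[\phi\Big(x+B_T-B_t+\int_t^T\gamma u\Big)-\frac12\int_t^T\gamma|u|^2\right].
\end{align}
The maximum over controls is attained at $u_r=\nabla V(r,X_r)$, where $X$ is the strong solution of $\d X_r=\gamma(r)\nabla V(r,X_r)\,\d r+\d B_r$ with $X_t=x$.
\end{lemma}

\begin{proof}
For a control $u$, let $X^u_r=x+B_r-B_t+\int_t^r\gamma u$. By It\^o's formula and~\eqref{e.V_pde}, the expectation in~\eqref{e.control} equals
\begin{align*}
V(t,x)-\frac12\E\int_t^T\gamma(r)\,|u_r-\nabla V(r,X^u_r)|^2\,\d r.
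\end{align*}
The last integral is nonnegative and vanishes for the stated control.
\end{proof}

Since $\phi$ is $1$-Lipschitz, \eqref{e.control} implies
\begin{align}\label{e.lip_V}
\sup_{[0,T]\times\R^D}|V_\gamma-V_{\gamma'}|\leq\frac32\int_0^T|\gamma-\gamma'|.
\end{align}

\begin{proposition}\label{p.convex}
There is $\delta=\delta(D,T)>0$ with the following property. Let $\gamma_0,\gamma_1:[0,T]\to[0,1]$ be right-continuous step functions, let $\lambda\in[0,1]$, and put $\gamma=(1-\lambda)\gamma_0+\lambda\gamma_1$ and $A(t)=\int_t^T(\gamma_1-\gamma_0)$. Then
\begin{align}\label{e.gap}
(1-\lambda)V_{\gamma_0}(0,0)+\lambda V_{\gamma_1}(0,0)-V_\gamma(0,0)\geq\delta\lambda(1-\lambda)\int_0^TA^2.
\end{align}
\end{proposition}

\begin{proof}
Write $V=V_\gamma$. Let $u$ and $X$ be the optimal control and trajectory for $V(0,0)$. For $i\in\{0,1\}$, set $X^i=B_T+\int_0^T\gamma_iu$, so that $X_T=(1-\lambda)X^0+\lambda X^1$. Let $Y=X^1-X^0$.

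The entries of the probability vector $p=\nabla\phi(x)$ are at least $e^{-2|x|}/D$. Therefore
\begin{align*}
y\cdot\nabla^2\phi(x)y=\min_{r\in\R}\sum_{k=1}^Dp_k(y_k-r)^2\geq\frac{e^{-2|x|}}D|Qy|^2,\qquad\forall y\in\R^D.
\end{align*}
On the segment from $X^0$ to $X^1$, we thus have $\nabla^2\phi\cgeq wQ$, where $w=e^{-2|B_T|-2T}/D$. Use the control $u$ in~\eqref{e.control} for both $\gamma_0$ and $\gamma_1$. The running costs cancel, and the left-hand side of~\eqref{e.gap} is at least
\begin{align}\label{e.gap_Y}
\E\big[(1-\lambda)\phi(X^0)+\lambda\phi(X^1)-\phi(X_T)\big]\geq\frac{\lambda(1-\lambda)}2\E\big[w|QY|^2\big].
\end{align}

Let $L=\partial_t+\frac12\Delta+\gamma\nabla V\cdot\nabla$. Differentiating~\eqref{e.V_pde} gives $L\nabla V=0$ and $L\Delta V=-\gamma|\nabla^2V|^2\leq0$. By It\^o's formula,
\begin{align*}
\d u_t=\nabla^2V(t,X_t)\,\d B_t,\qquad\E\Delta V(t,X_t)\geq\E\Delta\phi(X_T)\geq\E w.
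\end{align*}
Since $A'=\gamma_0-\gamma_1$ and $A(T)=0$, integration by parts yields
\begin{align*}
Y=A(0)\nabla V(0,0)+\int_0^TA(t)\nabla^2V(t,X_t)\,\d B_t.
\end{align*}
We test $QY$ against the Gaussian vector $Z=\int_0^TA(t)\,\d B_t$, whose covariance is $v\,\Id$ with $v=\int_0^TA^2$. The It\^o isometry and the identity $Q\nabla^2V=\nabla^2V$ give
\begin{align*}
\E[QY\cdot Z]=\int_0^TA(t)^2\,\E\Delta V(t,X_t)\,\d t\geq v\,\E w.
\end{align*}
Applying the Cauchy--Schwarz inequality twice, we get
\begin{align*}
(v\,\E w)^2\leq\E\big[w|QY|^2\big]\,\big(\E w^{-2}\big)^{1/2}\big(\E|Z|^4\big)^{1/2}.
\end{align*}
Here $\E|Z|^4=D(D+2)v^2$, while $\E w$ and $\E w^{-2}$ are positive, finite, and depend only on $D$ and $T$. Hence $\E[w|QY|^2]\geq2\delta v$ for some $\delta=\delta(D,T)>0$. Together with~\eqref{e.gap_Y}, this proves~\eqref{e.gap}.
\end{proof}

\section{Proofs of main results}\label{s.pf}

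\begin{proof}[Proof of Theorem~\ref{t.1}]
The bound $f(\xi)\leq\inf_\zeta\sP_\xi(\Psi\circ\zeta)$ follows from~\eqref{e.parisi}. For the converse, realize the Hamiltonian for $\xi_\eps$ as $H_N$ plus an independent Gaussian process. The additional correction is half the variance of that process, so Jensen's inequality gives $F_N(\xi_\eps)\leq F_N(\xi)$.

On the compact set $\Psi([0,1])$, both $\nabla\xi_\eps-\nabla\xi$ and $\theta_\eps-\theta_\xi$ are $O(\eps)$. By~\eqref{e.lip_X}, we get $|\sP_\eps(\Psi\circ\zeta)-\sP_\xi(\Psi\circ\zeta)|\leq C\eps$ for all $\zeta\in\cZ$, with $C$ depending only on $D$. Proposition~\ref{p.sym} now gives
\begin{align*}
f(\xi)\geq f(\xi_\eps)\geq\inf_{\zeta\in\cZ}\sP_\xi(\Psi\circ\zeta)-C\eps,
\end{align*}
and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Recall that~\eqref{e.rho} holds. By Lemma~\ref{l.iso} and~\eqref{e.lip_V}, the map $\alpha\mapsto\Phi_\alpha$ is Lipschitz on $\cM_\d$ for the uniform distance. So $\Phi_\alpha$ is well defined for all $\alpha\in\cM$, and $\sF$ is continuous on $\cM$.

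We begin with~\eqref{e.main}. Let $\alpha\in\cM_\d$, let $s_1<\dots<s_K$ be the atoms of $\d\alpha$, and put $m_0=0$ and $m_l=\alpha(s_l)$. The quantile function $\zeta$ of $\d\alpha$ equals $s_l$ on $(m_{l-1},m_l]$. As $\alpha=1$ on $[s_K,1]$, \eqref{e.semigroup} gives $\Phi_\alpha(s_K,\cdot)=\phi_{\mu(s_K)}$. As $\alpha=m_l$ on $[s_l,s_{l+1})$ and $\alpha=0$ on $[0,s_1)$, comparing \eqref{e.CH} with~\eqref{e.sX} then gives
\begin{align*}
\E\Phi_\alpha\big(0,\sqrt{\mu(0)}\,\eta\big)=\sX(\mu\circ\zeta).
\end{align*}
The function $\theta_\xi\circ\Psi$ is Lipschitz with derivative $\Psi\cdot\dot\mu$, so
\begin{align*}
\int_0^1\theta_\xi(\Psi\circ\zeta)=\int_{[0,1]}\theta_\xi(\Psi(s))\,\d\alpha(s)=\theta_\xi(\Psi(1))-\int_0^1\alpha(s)\Psi(s)\cdot\dot\mu(s)\,\d s.
\end{align*}
Thus $\sF(\alpha)=\sP_\xi(\Psi\circ\zeta)$. The paths $\zeta$ obtained in this way are dense in $\cZ$ for the $L^1$ distance, and $\zeta\mapsto\sP_\xi(\Psi\circ\zeta)$ is continuous by~\eqref{e.lip_X} and~\ref{H1}. Hence $\inf_\cM\sF=\inf_{\zeta\in\cZ}\sP_\xi(\Psi\circ\zeta)$, and \eqref{e.main} follows from Theorem~\ref{t.1}.

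We turn to strict convexity. By Lemma~\ref{l.iso} and~\eqref{e.sF}, the difference $\sF(\alpha)-V_{\hat\alpha}(0,0)$ is affine in $\alpha\in\cM_\d$. For $\alpha_0,\alpha_1\in\cM_\d$ and $\lambda\in(0,1)$, Proposition~\ref{p.convex} therefore gives
\begin{multline*}
(1-\lambda)\sF(\alpha_0)+\lambda\sF(\alpha_1)-\sF\big((1-\lambda)\alpha_0+\lambda\alpha_1\big)\\
\geq\delta\lambda(1-\lambda)\int_0^T\left(\int_t^T(\hat\alpha_1-\hat\alpha_0)\right)^2\d t.
\end{multline*}
Both sides are continuous in $(\alpha_0,\alpha_1)$, so the inequality holds on all of $\cM$. If the right-hand side vanishes, then $\hat\alpha_0=\hat\alpha_1$ almost everywhere, and $\alpha_0=\alpha_1$ by right-continuity and~\eqref{e.rho}. Hence $\sF$ is strictly convex. It attains its minimum because it is continuous on the compact set $\cM$, and strict convexity makes the minimizer unique.
\end{proof}

\end{document}
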